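# A one-scale proof of the Campos–Ramírez ballisticity criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos and Ramírez proved two main theorems on random walks in i.i.d. environments that are not uniformly elliptic. The polynomial condition $(P)_M$ is equivalent to Sznitman's condition $(T')$, and together with a one-site moment condition it implies ballisticity. We give short proofs of both. A deterministic inequality bounds a hitting probability by a product of box exit ratios along a single path. It leads from $(P)_M$ directly to the exponential condition $(T)$, with no induction on scales. Ballisticity then follows from an argument with straight rays and tubes of fixed width.

## 1. Introduction

### Setting

Let $d\ge2$ and $\mathcal U=\{\pm e_1,\dots,\pm e_d\}$. Under $\mathbb P$, the probability vectors $(\omega(x,f))_{f\in\mathcal U}$, $x\in\mathbb Z^d$, are i.i.d. Under $P_{x,\omega}$, the walk $X$ starts at $x$ and jumps from $y$ to $y+f$ with probability $\omega(y,f)$. The annealed law is $P_x=\int P_{x,\omega}\,d\mathbb P$. Write
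$$T_A=\inf\{n\ge0:X_n\notin A\},\qquad H_y=\inf\{n\ge0:X_n=y\}.$$

Fix a unit vector $l$ and an orthonormal basis $l=l_1,l_2,\dots,l_d$. We use the conditions of [CR].

- $(E)_0$: for some $\alpha>0$, $\eta_\alpha:=\max_{f}\mathbb E\,\omega(0,f)^{-\alpha}<\infty$.

- $(E')_\beta$: there are numbers $\alpha(f)>0$ with $\mathbb E\prod_f\omega(0,f)^{-\alpha(f)}<\infty$ and
$$\kappa:=2\sum_f\alpha(f)-\max_f\big(\alpha(f)+\alpha(-f)\big)>\beta .$$
This implies $(E)_0$.

- $(P)_M|l$ at scale $L$: for some $\tilde L\le70L^3$, the box
$$B=\{x\in\mathbb Z^d:\ |x\cdot l|<L,\ |x\cdot l_j|<\tilde L\text{ for }j\ge2\}$$
satisfies $P_0(X_{T_B}\cdot l<L)\le L^{-M}$.

- $(T)_\gamma|l$: for each unit vector $l'$ in a neighbourhood of $l$, the $P_0$-probability of leaving the slab $\{|x\cdot l'|\le r\}$ on its negative side is $O(e^{-cr^\gamma})$ for some $c>0$. Condition $(T)$ is $(T)_1$, and $(T')$ means $(T)_\gamma$ for all $\gamma\in(0,1)$.

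Put
$$\mu=\max_{f\in\mathcal U:\,f\cdot l\ge0}\mathbb E\log\frac1{\omega(0,f)},\qquad L_0=(10d)^{3d}\mu .$$

### Results

**Theorem A.** *Assume $(E)_0$ and let $M\ge12d$. The following are equivalent.*

1. *$(P)_M|l$ holds at some scale $L\ge L_0$.*
2. *There are $\delta,c,C>0$ such that $P_0(H_y<\infty)\le Ce^{-c|y|}$ whenever $y\cdot l\le\delta|y|$.*
3. *$(T)|l$ holds.*
4. *$(T')|l$ holds.*
5. *$(P)_M|l$ holds at all large scales.*

**Theorem B.** *Assume these conditions and $(E')_\beta$ for some $\beta>0$. Then the first regeneration time in direction $l$ satisfies*
$$P_0(\tau_1>u)\le u^{-\kappa+o(1)}\qquad(u\to\infty).$$
*In particular, under $(E')_1$ there is a deterministic $v$ with $v\cdot l>0$ such that $X_n/n\to v$, $P_0$-a.s.*

Theorem 1.1 of [CR] says that, under $(E)_0$ and for $M\ge15d+5$, $(T')|l$ is equivalent to $(P)_M|l$ at some scale $L\ge c_0$. Theorem A gives this for every finite threshold $c_0\ge L_0$. Theorem 1.2 of [CR] is the last assertion of Theorem B, under the extra assumption that $(E')_1$ holds "towards the asymptotic direction".

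The value of $c_0$ printed in [CR] is incorrect, and was corrected by Bouchet, Ramírez and Sabot [BRS]. The corrected value always exceeds $L_0$, so both theorems are recovered in full. The appendix checks this. It also shows that the printed value is covered except for extremely small moment exponents, where it can fail.

### Previous work

For uniformly elliptic environments, Sznitman [S1, S2] introduced $(T)$, $(T')$ and the effective criterion. Berger, Drewitz and Ramírez [BDR] proved $(P)_M\Leftrightarrow(T')$, and Guerra and Ramírez [GR] proved $(T')\Rightarrow(T)$. The required polynomial decay was weakened in [GVV, G]. A recent preprint [O] derives ballisticity from directional transience alone. All these proofs are multiscale and assume uniform ellipticity.

Without uniform ellipticity, the only proof of the equivalence that I know is the one in [CR]:
$$(P)_M\ \Rightarrow\ (T)_{\gamma_L}\ \Rightarrow\ \text{weak quenched exit estimate}\ \Rightarrow\ \text{effective criterion}\ \Rightarrow\ (T').$$
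The first and last arrows are multiscale inductions. Ballisticity needs a further renormalization, the "atypical quenched exit estimate". In [BRS] that estimate is combined with the max-flow min-cut theorem to remove the restriction to the asymptotic direction. The conclusion of Theorem B is therefore due to [CR, BRS]. More general local criteria, not treated here, are in [FK, RR].

### What is new

The main contribution is the proof. Lemmas 1–3, used once at the given scale, replace the whole chain above. Lemmas 5 and 6 replace the atypical quenched exit estimate and the flows. Theorem A uses no earlier result on random environments. Theorem B uses only the renewal structure of [SZ], stated in Section 5.

The statement is also stronger. To my knowledge, $(T')\Rightarrow(T)$ is new without uniform ellipticity, as is a threshold linear in $\mu$.

Several ingredients are borrowed.

- The box exit ratio is Sznitman's [S2].
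- The halving in Lemma 1 is in the spirit of Ekeland's variational principle [E].
- Lemma 2 is a version of the greedy lattice animal bound [CGGK, M].
- Lemma 4 and the reduction of regeneration tails to escape probabilities follow [SZ, S1].
- The use of the $4d-2$ exits from an edge comes from [CR].

**Conventions.** From now on $(E)_0$ holds with a fixed $\alpha$, so all transition probabilities are a.s. positive. The *cost* of a nearest-neighbour path $(x_i)$ is $-\sum_i\log\omega(x_i,x_{i+1}-x_i)$. For a self-avoiding path of $m$ steps,
$$\mathbb E\,e^{\alpha\,\mathrm{cost}}\le\eta_\alpha^m.\tag{1}$$
A variable $W\ge0$ *has an exponential moment* if $\mathbb Ee^{sW}<\infty$ for some $s>0$. By Hölder's inequality, finite sums inherit this property. Constants $c,C>0$ may change from line to line.

## 2. A deterministic inequality

In one dimension a harmonic function satisfies $u(x)-u(x+1)=\rho_x\,(u(x-1)-u(x))$, and iterating this gives products of the ratios $\rho_x$. The following lemma is a substitute in higher dimensions.

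Call $z'\in\mathbb Z^d$ a *neighbour* of $z$ if $|z'-z|_\infty\le2$, allowing $z'=z$. Call it a *forward* neighbour if also $z'\cdot e_1>z\cdot e_1$. A *coarse path* of length $n$ is a sequence $0=z_0,z_1,\dots,z_n$ of successive neighbours. For a function $U$, let $U^*(z)$ be its maximum over the neighbours of $z$, and $U^+(z)$ its maximum over the forward neighbours.

**Lemma 1.** *Let $U:\mathbb Z^d\to[0,1]$ have finite support, with $U(0)>0$. Let $\Gamma\subset\mathbb Z^d$, and suppose that there are numbers $\rho_z>0$ with*
$$U(z)-U^+(z)\le\rho_z\big(U^*(z)-U(z)\big)\qquad\text{for all }z\notin\Gamma.\tag{2}$$
*Then there are a coarse path $z_0,\dots,z_n$ ending in $\Gamma$ and a set $I\subset\{0,\dots,n-1\}$ such that:*

- *the step from $z_i$ to $z_{i+1}$ is forward for each $i\notin I$;*
- *the sites $z_i$, $i\in I$, are distinct;*
- $U(0)\le2^n\prod_{i\in I}\rho_{z_i}$.

*Proof.* We build the path together with numbers $s_i>0$. Start with $s_0=U(0)$, and stop on reaching $\Gamma$. At $z_i\notin\Gamma$ there are two cases.

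(a) If $U^+(z_i)\ge U(z_i)-s_i/2$, move to a forward neighbour attaining $U^+(z_i)$, and set $s_{i+1}=s_i/2$.

(b) Otherwise put $i$ in $I$, move to a neighbour attaining $U^*(z_i)$, and set $s_{i+1}=s_i/(2\rho_{z_i})$. By (2), $U(z_{i+1})\ge U(z_i)+s_{i+1}$.

In both cases $U(z_i)-s_i$ does not decrease. It starts at $0$, so $0<s_i\le U(z_i)\le1$ throughout. If $i\in I$ and $j>i$, then
$$U(z_j)>U(z_j)-s_j\ge U(z_{i+1})-s_{i+1}\ge U(z_i).$$
So a site where (b) occurs is never visited again.

The path stays in the finite support of $U$. Hence (b) occurs finitely often, and every run of forward steps is finite. The construction therefore stops at some time $n$, and
$$1\ge s_n=U(0)\,2^{-n}\prod_{i\in I}\rho_{z_i}^{-1}.\qquad\square$$

## 3. Two probabilistic estimates

The first estimate controls sums along all coarse paths at once. In a sum over a path, each site is counted once.

**Lemma 2.** *Let $Y_z\ge0$, $z\in\mathbb Z^d$, be random variables with $\sup_z\mathbb Ee^{\alpha Y_z}<\infty$. Suppose that those indexed by any one residue class modulo $3\mathbb Z^d$ are independent, and that $F(k):=\sup_z\mathbb P(Y_z>k)$ satisfies*
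$$\sum_{k\ge0}F(k)^{1/d}\le\frac1{24d\,3^d}.\tag{3}$$
*Then there is a variable $W$ with an exponential moment such that, a.s., $\sum_{z\in\gamma}Y_z\le n+W$ for every $n$ and every coarse path $\gamma$ of length $n$.*

*Proof.* First let $V_z\ge0$ be independent, with $\mathbb E[e^{V_z};V_z>0]\le\varepsilon$, where $0<\varepsilon\le3^{-d}$. Put $b=6\varepsilon^{1/d}$, $x_0=0$ and
$$Z=1+\sum_{k\ge1}\ \sum_{x_1,\dots,x_k\text{ distinct}}\ \prod_{i=1}^k e^{V_{x_i}}\mathbf 1_{\{V_{x_i}>0\}}\,e^{-b|x_i-x_{i-1}|_1}.$$
We have
$$\varepsilon\sum_xe^{-b|x|_1}\le\varepsilon(1+2/b)^d=(\varepsilon^{1/d}+1/3)^d\le1/2,$$
so $\mathbb EZ\le2$ by independence.

List the sites of $\gamma$ with $V_z>0$ in order of first appearance. This list has $\sum_i|x_i-x_{i-1}|_1\le2dn$, and it gives one term of $Z$. Hence
$$\sum_{z\in\gamma}V_z\le12d\,\varepsilon^{1/d}\,n+\log Z.\tag{4}$$

Now, for a large integer $K$, write
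$$Y_z\le\sum_{k=0}^{K-1}\mathbf 1_{\{Y_z>k\}}+Y_z\mathbf 1_{\{Y_z>K\}}.$$
On each of the $3^d$ residue classes, setting $V_z=0$ off the class, apply (4) to:

- $V_z=\mathbf 1_{\{Y_z>k\}}$, with $\varepsilon=eF(k)$, omitting any $k$ with $F(k)=0$;
- $V_z=\frac\alpha2Y_z\mathbf 1_{\{Y_z>K\}}$, with $\varepsilon=\varepsilon_K:=e^{-\alpha K/2}\sup_z\mathbb Ee^{\alpha Y_z}$.

Combining these bounds, the coefficient of $n$ is at most
$$12d\,3^d\Big(\sqrt e\,\sum_kF(k)^{1/d}+\frac2\alpha\,\varepsilon_K^{1/d}\Big).$$
By (3) this is less than $1$ for large $K$. The remainder $W$ is a finite linear combination of variables $\log Z$, so it has an exponential moment. $\square$

Choose $f\in\mathcal U$ with $f\cdot l\ge d^{-1/2}$, and $g\in\mathcal U$ orthogonal to $f$ with $g\cdot l\ge0$. Since $\omega(0,f)\omega(0,g)\le1/4$, we have $\mu\ge\log2$. Hence $L_0\ge6000^d$.

Let $L\ge L_0$, and let $B$ be the box with $\tilde L=70L^3$. Define
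$$p(x)=P_{x,\omega}\big((X_{T_{x+B}}-x)\cdot l\ge L\big),\qquad \rho(x)=\frac{1-p(x)}{p(x)}\in(0,\infty).$$
The second estimate is a crude bound on $p$ that does not use $(P)_M$.

**Lemma 3.** *We have $\mathbb E\,p(0)^{-\alpha}<\infty$, and $\mathbb P(p(0)<e^{-t})\le2(L^2/t)^{2d}$ for all $t>0$.*

*Proof.* Partition $\mathbb Z^d$ into directed paths in two ways. *Lines* always step by $f$. *Staircases* step by $f$ at even sites and by $g$ at odd sites. A line and a staircase share at most two sites.

Let $K=8d^2$ and $\Delta=[-K,K]^d\cap\mathbb Z^d\subset\{|x|<L\}$. Each $x\in\Delta$ has two *routes*: the next $\lfloor4dL\rfloor$ steps of its line and of its staircase. Along either route the $l$-coordinate never decreases and gains at least $2L$, while the other coordinates stay below $\tilde L$ in absolute value. So both routes leave $B$ through the front. With (1), this gives the first claim.

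Call $x\in\Delta$ *expensive* if both its routes cost more than $t$. The first $K$ distinct sites visited by the walk lie in $\Delta$. If fewer than $K$ sites are expensive, the walk a.s. reaches a site of $\Delta$ that is not expensive before time $T_B$. Then $p(0)\ge e^{-t}$.

If at least $K=2(2d)^2$ sites are expensive, they meet $2d$ distinct lines or $2d$ distinct staircases. This gives $2d$ disjoint routes of one type, each costing more than $t$. Disjoint routes have independent costs, each of mean at most $4dL\mu$. By Markov's inequality and a union bound,
$$\mathbb P(p(0)<e^{-t})\le2\big(|\Delta|\,4dL\mu/t\big)^{2d}.$$
Finally, $4d|\Delta|\mu\le4d(17d^2)^d\mu\le L$. $\square$

## 4. Proof of Theorem A

### 1 ⇒ 2

Widening the box only increases the probability of a front exit, so take $\tilde L=70L^3$. Thus $\mathbb E[1-p(0)]\le L^{-12d}$.

**Blocks.** Put
$$[x]=\big(\lfloor x\cdot l/L\rfloor,\lfloor x\cdot l_2/\tilde L\rfloor,\dots,\lfloor x\cdot l_d/\tilde L\rfloor\big),\qquad Q_z=\{x\in\mathbb Z^d:[x]=z\}.$$
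The blocks $Q_z$ are nonempty. For $x\in Q_z$:

- $Q_z\subset x+B$, so $|Q_z|\le|B|$;
- $x+B$ meets only blocks $Q_{z'}$ with $|z'-z|_\infty\le1$;
- the walk from $x$ leaves $x+B$ into a block indexed by a neighbour of $z$, and by a forward neighbour if it leaves through the front.

Set $\rho_z=\max_{x\in Q_z}\rho(x)$ and $Y_z=\max(0,\,12+\log\rho_z)$.

**Lemma 2 applies to $Y$.** The second property of blocks gives independence within residue classes. Since $\rho\le1/p$, Lemma 3 gives $\sup_z\mathbb Ee^{\alpha Y_z}<\infty$.

To check (3), note that $F(k)\le|B|\,\mathbb P(\rho(0)>e^{k-12})$. Also $|B|\le141^dL^{3d-2}$ and $L\ge6000^d$, so $e^{13}|B|\le L^{3d}$. If $\rho(0)>e^{-12}$, then $1-p(0)>e^{-13}$. Markov's inequality therefore gives
$$F(k)\le e^{13}|B|L^{-12d}\le L^{-9d}\qquad(k\ge0).$$
Lemma 3 with $t=k/2$ gives
$$F(k)\le2|B|(2L^2/k)^{2d}\le(4L^7/k^2)^d\qquad(k\ge24).$$
Use the first bound for $k\le\lceil L^8\rceil$ and the second beyond. Then $\sum_kF(k)^{1/d}\le6/L$, which implies (3). Let $W$ be the resulting variable.

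**Lemma 1 applies to hitting probabilities.** Fix a site $y$ and a finite set $\Lambda\subset\mathbb Z^d$. Define
$$u(x)=P_{x,\omega}(H_y<T_\Lambda),\qquad U(z)=\max_{Q_z}u,\qquad\Gamma=\{z:|z-[y]|_\infty\le1\}.$$
Take $\Lambda$ large enough that $u(0)>0$. Let $z\notin\Gamma$, and let $x\in Q_z$ attain $U(z)$. Then $y\notin x+B$, so the strong Markov property at $T_{x+B}$ gives
$$U(z)\le p(x)\,U^+(z)+(1-p(x))\,U^*(z).$$
Rearranging, and using $U^*\ge U$ and $\rho(x)\le\rho_z$, gives (2).

Take the path from Lemma 1. The sites $z_i$, $i\in I$, are distinct, and $\rho_z\le e^{Y_z-12}$. Lemma 2 therefore gives
$$u(0)\le U(0)\le2^n\,e^{-12|I|}\,e^{n+W}.\tag{5}$$

**The set $I$ is large.** Put $\delta=L/(8\sqrt d\,\tilde L)$ and $a=|y|/(\sqrt d\,\tilde L)$. Suppose that $y\cdot l\le\delta|y|$ and $a\ge12$. Since $z_n\in\Gamma$,
$$2n\ge|z_n|_\infty\ge a-2,\qquad z_n\cdot e_1\le a/8+1\le n/2.$$
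Steps outside $I$ raise the first coordinate by at least $1$, and steps in $I$ lower it by at most $2$. Hence $n-3|I|\le n/2$, that is, $|I|\ge n/6$.

Now (5) gives $u(0)\le(2/e)^ne^W$. The variable $W$ depends on neither $y$ nor $\Lambda$, so letting $\Lambda\uparrow\mathbb Z^d$ yields
$$P_{0,\omega}(H_y<\infty)\le(2/e)^{a/2-1}e^W.$$
Choose $s\in(0,1]$ with $\mathbb Ee^{sW}<\infty$. A probability is at most its $s$-th power, so
$$P_0(H_y<\infty)\le(2/e)^{s(a/2-1)}\,\mathbb Ee^{sW}\le Ce^{-c|y|}.$$
Increasing $C$ covers the finitely many $y$ with $a<12$.

### 2 ⇒ 3 ⇒ 4

If $|l'-l|\le\delta$ and $y\cdot l'<-r$, then $|y|>r$ and $y\cdot l\le\delta|y|$. Summing over such $y$, the walk ever enters $\{y\cdot l'<-r\}$ with probability at most $Ce^{-cr}$. This gives $(T)|l$, which implies $(T')|l$.

### 4 ⇒ 5 ⇒ 1

Let $L$ be large and $\tilde L=L^3$, and fix $l'$ near $l$. Suppose that $X_n\cdot l'<-L/2$ for some $n\le T_B$. Let $x$ maximize $x\cdot l'$ among $X_0,\dots,X_{n-1}$. Then $x\in B$, and after time $H_x$ the walk leaves the slab $\{y:|(y-x)\cdot l'|\le L/2\}$ on its negative side. The quenched Markov property, a union bound over $x$, and $(T)_{1/2}$ give
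$$P_0\Big(\min_{n\le T_B}X_n\cdot l'<-L/2\Big)\le C|B|e^{-c\sqrt L}=o(L^{-M}).$$

Apply this to $l'=l$ and to $l'=(l\pm\theta l_j)/\sqrt{1+\theta^2}$ for $j\ge2$, with a small fixed $\theta>0$. With probability $1-o(L^{-M})$, the exit point $y=X_{T_B}$ satisfies
$$y\cdot l\ge-L/2,\qquad\theta|y\cdot l_j|\le y\cdot l+L\quad(j\ge2).$$
For large $L$, these inequalities together with $y\cdot l<L$ would put $y$ in $B$. So they force $y\cdot l\ge L$. This proves statement 5, which trivially implies statement 1. $\square$

## 5. Proof of Theorem B

### Regeneration

Let $G_r$ be the event that every visited site $y$ with $|y-X_0|\ge r$ satisfies $(y-X_0)\cdot l>\delta|y-X_0|$. By statement 2 of Theorem A,
$$P_0(G_r^c)\le Ce^{-cr}.\tag{6}$$
So a.s. some $G_r$ occurs. The quenched chain is irreducible and misses some sites, so it is transient. Hence $|X_n|\to\infty$, and then $X_n\cdot l\to\infty$, a.s.

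Let $D=\inf\{n:X_n\cdot l<X_0\cdot l\}$. Put $R_0=0$, and for $k\ge1$,
$$S_k=\inf\Big\{n:X_n\cdot l\ge1+\max_{j\le R_{k-1}}X_j\cdot l\Big\},\qquad R_k=\inf\{n>S_k:X_n\cdot l<X_{S_k}\cdot l\}.$$
The first regeneration time is $\tau_1=S_k$ for the first $k$ with $R_k=\infty$. Repeating the construction after $\tau_1$ defines $\tau_2,\tau_3,\dots$. We use the following standard fact, which does not need uniform ellipticity.

**Renewal structure** ([SZ, Section 1]; see also [BSS, Section 4]). *If $X_n\cdot l\to\infty$ a.s., then $P_0(D=\infty)>0$ and all $\tau_k$ are finite. The pieces $(X_{\tau_k+n}-X_{\tau_k})_{0\le n\le\tau_{k+1}-\tau_k}$, $k\ge1$, are i.i.d., with the law of $(X_n)_{n\le\tau_1}$ under $P_0(\,\cdot\mid D=\infty)$.*

**Lemma 4.** $P_0(\max_{n\le\tau_1}|X_n|\ge r)\le Ce^{-cr}$.

*Proof.* Let $h=\sup_{n\le D}X_n\cdot l$. Suppose that $D<\infty$, $h\ge r$ and $G_r$ occurs. The first visited site $x$ with $x\cdot l\ge r$ has $|x|\le(r+1)/\delta$. The walk later drops below level $0$, so $G_r$ fails for the walk restarted at time $H_x$. A union bound over $x$ and (6) give
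$$P_0(D<\infty,\ h\ge r)\le Ce^{-cr}.$$

Between $S_k$ and $R_k$ the walk uses only the environment in a half-space not visited before $S_k$. Given the past, this piece is therefore a translate of $(X_n)_{n\le D}$ under $P_0$. Moreover, $(X_{S_{k+1}}-X_{S_k})\cdot l$ exceeds the corresponding copy of $h$ by at most $2$. Hence
$$E_0\,e^{sX_{\tau_1}\cdot l}\le e^{2s}\sum_{k\ge0}\Big(E_0\big[e^{s(h+2)};D<\infty\big]\Big)^k.$$
As $s\downarrow0$ the ratio of this series tends to $P_0(D<\infty)<1$. So $X_{\tau_1}\cdot l$ has an exponential moment. On $G_r$, the event in the lemma forces $X_{\tau_1}\cdot l>\delta r$, and (6) finishes the proof. $\square$

By Lemma 4 and the strong law,
$$X_{\tau_k}/k\to w\quad\text{a.s., for a deterministic }w\text{ with }w\cdot l\ge1.\tag{7}$$

### Tubes

**Lemma 5.** *For every $\varepsilon>0$ there are $z\in\mathbb Z^d$ on no coordinate axis, a finite set $A\ni0$, and $c>0$ with the following property. Let $\mathcal T=A+\mathbb Zz$ and*
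$$q_r=P_{0,\omega}\big(|X_n|\ge r\text{ for some }n<T_{\mathcal T}\big).$$
*Then $\mathbb P(q_r<e^{-\varepsilon r})\le e^{-cr}$ for all large $r$.*

*Proof.* Choose $z_k\in\mathbb Z^d$ within bounded distance of $kw$, with all coordinates nonzero. Let $\phi_k=-\log P_{0,\omega}(H_{z_k}<\infty)$. We first show that $\mathbb E\phi_k=o(k)$. In other words, Zerner's Lyapunov exponent [Z] vanishes in direction $w$.

Let $\mathrm{cost}(x,y)$ be the cost of a fixed shortest lattice path from $x$ to $y$. Fix $\theta>0$ and put $\Delta_k=\{x:|x-z_k|_1\le\theta k\}$. By (7), the event
$$\mathcal B_k=\{\omega:\ P_{0,\omega}(X\text{ visits }\Delta_k)<1/2\}$$
has probability tending to $0$. Off $\mathcal B_k$, let the walk first reach $\Delta_k$ and then follow the fixed path to $z_k$. On $\mathcal B_k$, let it follow the fixed path from $0$. This gives
$$\mathbb E\phi_k\le\log2+\mathbb E\max_{x\in\Delta_k}\mathrm{cost}(x,z_k)+\mathbb E[\mathrm{cost}(0,z_k);\mathcal B_k].$$
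By Jensen's inequality and (1), the middle term is at most $\alpha^{-1}\log(|\Delta_k|\eta_\alpha^{\theta k})$. The last term is $o(k)$ by Cauchy–Schwarz, since $\mathbb E\,\mathrm{cost}(0,z_k)^2=O(k^2)$. As $\theta$ is arbitrary, $\mathbb E\phi_k=o(k)$.

Fix $z=z_k$ with $\mathbb E\phi_k<\varepsilon|z|$. Once $A$ contains the fixed path from $0$ to $z$, the variable $\psi=-\log P_{0,\omega}(H_z<T_A)$ is at most $\mathrm{cost}(0,z)$. So it has an exponential moment, and by dominated convergence $\mathbb E\psi<\varepsilon|z|$ for a large finite $A$.

Let $\psi_i$ be the translate of $\psi$ by $iz$. Visiting $z,2z,\dots$ in turn gives
$$-\log q_r\le\sum_{0\le i<r/|z|}\psi_i .$$
Since $A$ is finite, the $\psi_i$ are i.i.d. along each residue class modulo some fixed integer. Chernoff's bound on each class proves the lemma. $\square$

### Escaping from a site

Let $\pi_r$ be the $P_{0,\omega}$-probability of reaching $\{|x|\ge r\}$ before returning to $0$.

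**Lemma 6.** *For all $\varepsilon,N>0$ there is $C$ such that*
$$\mathbb P(\pi_r<te^{-\varepsilon r})\le C\,(t^\kappa+e^{-Nr})\qquad(0<t\le1,\ r\ge1).$$

*Proof.* We may assume that $r$ is large. Take $z$, $\mathcal T$ and $c$ from Lemma 5 applied with $\varepsilon/2$, and fix an integer $J\ge N/c$. Call the tube $x+\mathcal T$ *blocked* if the translate of $q_{2r}$ by $x$ is less than $e^{-\varepsilon r}$. This event depends only on the environment in the tube, and has probability at most $e^{-cr}$.

Some $g\in\mathcal U$ has $\omega(0,g)\ge1/(2d)$. By a union bound, it suffices to fix $g$ and to bound the probability of the event in the lemma intersected with this one.

Consider the $4d-2$ straight rays $o,\,o+f,\,o+2f,\dots$ leaving the edge $\{0,g\}$. Here either $o=0$ and $f\ne g$, or $o=g$ and $f\ne-g$. The rays are disjoint except at their starting points.

The tube $\mathcal T$ lies within bounded distance of the line $\mathbb Rz$, and no ray is parallel to $z$. So for a large fixed integer $b$, the $J$ tubes
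$$o+jbf+\mathcal T,\qquad j=1,\dots,J,$$
attached to any one ray are disjoint and avoid $0$. By independence, they are all blocked with probability at most $e^{-Nr}$. Thus, outside an event of probability at most $4de^{-Nr}$, every ray has an unblocked tube.

Let $\lambda_{o,f}=\prod_{i=0}^{Jb-1}\omega(o+if,f)$ be the probability of following a ray for $Jb$ steps. The expectation
$$\mathbb E\prod_{(o,f)}\lambda_{o,f}^{-\alpha(f)}$$
factorizes over finitely many sites, and each factor is finite by $(E')_\beta$. The exponents $\alpha(f)$ of the rays add up to
$$2\sum_f\alpha(f)-\alpha(g)-\alpha(-g)\ge\kappa .$$
By Markov's inequality, outside an event of probability at most $Ct^\kappa$, some ray has $\lambda_{o,f}\ge2dt$.

Off the two exceptional events, the walk can escape as follows. It steps to $g$ if that ray starts at $g$, follows the ray to an unblocked tube, and travels distance $2r$ inside the tube. For $r\ge Jb+1$ it reaches $\{|x|\ge r\}$ without returning to $0$. Hence
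$$\pi_r\ge\frac1{2d}\cdot2dt\cdot e^{-\varepsilon r}=te^{-\varepsilon r}.\qquad\square$$

### Conclusion

Let $r=K\log u$ and $\Lambda=\{x\in\mathbb Z^d:|x|<r\}$. By Lemma 4, for a large fixed $K$,
$$P_0(\tau_1>u)\le Cu^{-\kappa}+P_0(T_\Lambda>u).$$
If $T_\Lambda>u$, then some $x\in\Lambda$ is visited at least $u/|\Lambda|$ times before $T_\Lambda$. After each visit, the quenched probability of leaving $\Lambda$ before returning to $x$ is at least the translate of $\pi_{2r}$ by $x$. Thus, for $0<\theta<1/2$ and large $u$,
$$P_0(T_\Lambda>u)\le|\Lambda|\,\mathbb E\big[(1-\pi_{2r})^{u/|\Lambda|-1}\big]\le|\Lambda|\Big(\mathbb P(\pi_{2r}<u^{\theta-1})+e^{1-u^\theta/|\Lambda|}\Big).$$

Apply Lemma 6 at radius $2r$, with $\varepsilon=\theta/(2K)$, $N=\kappa/(2K)$ and $t=u^{2\theta-1}$. It bounds the last probability by $Cu^{-\kappa(1-2\theta)}$. Since $|\Lambda|=O((\log u)^d)$ and $\theta$ is arbitrary, the tail bound follows.

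If $\kappa>1$, then $E_0\tau_1<\infty$, so $\tau_k/k\to m:=E_0[\tau_1\mid D=\infty]<\infty$ a.s. For $\tau_k\le n<\tau_{k+1}$ we have $|X_n-X_{\tau_k}|\le\tau_{k+1}-\tau_k=o(k)$. By (7), $X_n/n\to v:=w/m$, and $v\cdot l>0$. $\square$

**Remark (central limit theorems).** For an elliptic i.i.d. environment with $d\ge2$ and a directionally transient walk, [BSS, Theorem 1.1] gives the quenched invariance principle, with deterministic nondegenerate covariance, if $\max_{n\le\tau_1}|X_n|$ has an exponential moment and $E_0\tau_1^p<\infty$ for some $p>2$. Under $(E')_2$, Lemma 4 and Theorem B supply these hypotheses, so the quenched and annealed limit theorems both follow. Theorem 1.3(a) of [CR] is printed with $(E')_1$, but its proof needs $E_0\tau_1^2<\infty$. As in [BRS], we claim it only under $(E')_2$.

## Appendix: the constant $c_0$

Nothing above depends on this appendix. Let $\bar\alpha=\sup\{\alpha:\eta_\alpha<\infty\}$. Both published thresholds have the form
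$$c_0=\tfrac23\,3^{120d^4+3000d\lambda^2}.$$
In [CR, (1.6)], $\lambda=\log\eta_{\bar\alpha/2}$. In the correction [BRS, Section 1.1], $\lambda=\alpha^{-1}\log\eta_\alpha$, with the maximum in $\eta_\alpha$ taken over $f\cdot l\ge0$.

**Comparison with $L_0$.** Since $(10d)^{3d}\le3^{6d^2}$ and $3^{3000d\lambda^2}\ge\lambda$, we have
$$c_0\ge2\cdot3^{100d^4}(10d)^{3d}\lambda .$$
For the corrected constant, Jensen's inequality gives $\lambda\ge\mu$, so $c_0\ge L_0$ always. For the printed constant it gives $\lambda\ge\bar\alpha\mu/2$, so $c_0\ge L_0$ whenever $\bar\alpha\ge3^{-100d^4}$.

**The printed constant fails in general.** Let $L_1=3^{120d^4+3000d}$ and $M=15d+5$. Start with an i.i.d. environment that has steps $\pm e_1$ only. Let the ratio $\sigma=\omega(0,-e_1)/\omega(0,e_1)$ equal $\varepsilon$ with probability $1-\varepsilon$, and $A$ otherwise.

Fix $\varepsilon$ so small that, whatever $A$ is, the first $L_1$ steps all equal $e_1$ with probability greater than $1-L_1^{-M}$. Then $(P)_M|e_1$ holds at scale $L_1$ with strict inequality.

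Next fix $A$ so large that $\mathbb E\log\sigma>0$. Then $\mathbb E\sigma^{-s}<1$ for some $s\in(0,1)$. Write $\sigma_i$ for the ratio at $ie_1$. By the gambler's ruin formula, the quenched probability of hitting $Le_1$ before $-Le_1$ is at most $\sum_{j=-L}^{-1}\prod_{i=j+1}^{L-1}\sigma_i^{-1}$. Taking $s$-th powers bounds its mean by $L(\mathbb E\sigma^{-s})^L$. So $(P)_M|(-e_1)$ holds with strict inequality at some scale $L_2\ge L_1$.

Now perturb the environment:
$$\omega'(x,f)=(1-V_x)\,\omega(x,f)+\frac{V_x}{2d},\qquad V_x=\xi_x^{1/\theta},$$
where the $\xi_x$ are i.i.d. uniform on $(0,1)$ and independent of $\omega$. As $\theta\downarrow0$, the annealed probability of each finite path converges. By Fatou's lemma applied to the front exit probabilities, both strict inequalities persist for small $\theta$.

For $\omega'$ we have $\bar\alpha=\theta$ and, for small $\theta$, $\eta_{\bar\alpha/2}=2(2d)^{\theta/2}<e$. The printed $c_0$ is therefore less than $L_1$. With that constant the theorem would give both $(T')|e_1$ and $(T')|(-e_1)$. This is impossible, because the two slab exit probabilities add up to $1$.
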